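\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\overline W}
\newcommand{\eps}{\epsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}
\newcommand{\head}[1]{\medskip\noindent{\sc #1}}

\begin{document}
\title{The effective energy of a planar lattice metamaterial\\ without interpenetration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Kohn showed that a periodic lattice metamaterial has an effective elastic energy when reversal of orientation carries a finite penalty and overlapping is ignored. We prove a corresponding theorem for planar lattices in which both are forbidden. For the Hookean Kagome, Rotating Squares, square and triangular lattices we find the complete $\Gamma$-limit under a Dirichlet condition, including its value at deformations that crush part of the body. For general finite-range energies with growth $p\ge2$ we find the $\Gamma$-limit at deformations with positive Jacobian; when $p=2$ this general result assumes a weak bound on the length of the longest bond. The main tool is a method for changing the boundary values of an injective lattice deformation at small cost in energy. As an application we identify the soft modes of the Kagome and Rotating Squares metamaterials when their parts cannot overlap.
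\end{abstract}

\section{Introduction}

The theory of effective energies for nonlinear composites \cite{Muller} and for lattices \cite{AC} rests on one operation: two nearby deformations are joined with a cutoff function, at little cost in energy. This operation does not preserve injectivity. Thus the main theorem of Li and Kohn \cite{LK}, which gives an effective energy for a broad class of lattice metamaterials, allows the material to pass through itself. In the sequel \cite{LK2} those authors point out that the existence of an effective energy is not known when overlapping is prohibited. \emph{Our goal is to construct this effective energy for planar lattices.}

\subsection{Penalization and prohibition}

The Kagome metamaterial illustrates what is at stake. It consists of triangles hinged at their corners. Rotating neighboring triangles by $\pm\theta$ costs no energy and compresses the structure by the factor $\cos\theta$. At $\theta=60^\circ$ the holes close, and a physical sample begins to resist. In the model of \cite{LK} the motion continues at no cost until the whole lattice has collapsed. No triangle is reversed on the way, so the penalty for change of orientation plays no role.

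We shall instead admit only \emph{embedded} deformations: every solid piece and every hole must remain a simple polygon with its original orientation, and these polygons must not overlap. Nothing further is required. In particular, triangles and holes may become arbitrarily thin.

\subsection{Overview of the results and methods}

\noindent{\sc Results.}
The effective energy density $\W(\lambda)$ is the infimum of the average energy over periodic embedded deformations with macroscopic gradient $\lambda$. Theorem~\ref{thm:general} proves $\Gamma$-convergence to $\int\W(\nabla u)$ at maps with $\det\nabla u>0$, for general locally Lipschitz energies of finite range and growth $p\ge2$. If $p=2$ it assumes that the deformed bonds of the $\eps$-scale lattice have length $O(\eps^\alpha)$ for some $\alpha>0$.

Theorems~\ref{thm:panel} and~\ref{thm:dirichlet} remove both this assumption and the restriction on $\det\nabla u$ for a class that contains the Hookean Kagome, Rotating Squares and square lattices of \cite{LK}. For these we obtain the full $\Gamma$-limit under a Dirichlet condition, and hence the convergence of minimal energies. The cases we cannot treat are listed in Section~\ref{sec:end}.

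\head{Earlier work.}
The discrete-to-continuum theorems of \cite{AC,ACG,BK,LK} assume a polynomial upper bound on the energy, which excludes our constraint. Braides and Gelli \cite{BG} impose positive determinants on a triangular lattice, but study the surface scaling associated with fracture. In the continuum, Conti and Dolzmann \cite{CD} prove relaxation results with determinant constraints when the quasiconvex envelope is polyconvex. Bene\v sov\'a and Kru\v z\'\i k \cite{BeK} construct an injective cutoff for uniformly bi-Lipschitz planar maps.

Planar Sobolev homeomorphisms and their limits can be approximated by diffeomorphisms \cite{IKO,IO,DP}, and we use this at the macroscopic level. Those constructions refine the mesh at will, however. On a lattice each edge must stay straight.

\head{Methods.}
A theorem of Tutte and Floater \cite{Tutte,Floater} says that a triangulated disc with convex boundary is embedded if each interior node is a weighted average of its neighbors. (Its continuum analogue is the basis of \cite{IKO}.) Given a deformation $c$, we therefore ask each node to sit as close to $c$ as the convex hull of its neighbors permits. A fixed point of this rule is a limit of embeddings, and its edge lengths are controlled.

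The danger is that a change near the boundary might spread to the interior along chains of thin triangles. We prevent this by measuring closeness in a norm that varies from node to node. The norm is built by repeatedly replacing arcs of a parabola by chords, an operation familiar from the work of Chacon and Walsh on Skorokhod embedding \cite{CW}. The remaining tools are the blow-up method \cite{FM,BMS}, the connectedness of the space of straight-line triangulations of a torus \cite{CELP,LWZ}, the ergodic theorem, and gradient Young measures \cite{KP}.

\head{Organization.}
Section~\ref{sec:setup} describes the model and states two geometric lemmas and the theorems. Section~\ref{sec:proofs} proves the theorems, Section~\ref{sec:examples} treats the examples, and Section~\ref{sec:end} concludes. The geometric lemmas are proved in the appendices.

\section{Setting the stage}\label{sec:setup}

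\subsection{Faces, meshes, and the energy}

Fix a periodic, locally finite, edge-to-edge tiling of $\R^2$ by convex polygons. We call the polygons \emph{faces} and their corners \emph{nodes}. A face may represent either material or a hole. After a linear change of reference coordinates the periods are $\Z^2$, and the unit cell is $U=[0,1]^2$.

A \emph{bond} is a pair $x,x'$ of nodes of one face, and we write $\Delta f=f(x')-f(x)$. A \emph{mesh} is a triangulation obtained by cutting the faces along diagonals. A \emph{deformation} is a map from the nodes to $\R^2$. Unless another mesh is specified, we identify it with its piecewise affine interpolant on a fixed periodic mesh $\mathcal M_0$. On each face, all meshes give comparable $L^p$ norms of the gradient.

Fix $2\le p<\infty$ and a finite connected union of faces $U^*\supset U$. Write $\|u\|_*=\|\nabla u\|_{L^p(U^*)}$. The cell energy $E(u,U)$ depends only on the values of $u$ in $U^*$, and $E(u,U+a)=E(u(\cdot+a),U)$ for $a\in\Z^2$. We assume
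\begin{gather}
0\le E(u,U)\le C(1+\|u\|_*^p),\label{E1}\\
|E(u,U)-E(v,U)|\le C(1+\|u\|_*+\|v\|_*)^{p-1}\|u-v\|_*,\label{E2}\\
\sum_{|a|\le C}E(u,U+a)\ge C^{-1}\int_U|\nabla u|^p\,dx-C.\label{E3}
\end{gather}
Conditions \eqref{E1} and \eqref{E3} correspond to those of \cite{LK}, while \eqref{E2} is additional. It holds for Hookean springs with $p=2$, and it allows multi-body terms. The discontinuous penalty of \cite{LK} is not needed, since it vanishes on the deformations we admit.

For a deformation of the $\eps$-scaled lattice and an open set $\Omega$, put
\[
E^\eps(u,\Omega)=\eps^2\sum_{a\in\Z^2:\ \eps(U^*+a)\subset\Omega}E\big(\eps^{-1}u(\eps\,\cdot),U+a\big).
\]

\subsection{Embedded deformations}

An \emph{embedding} of a triangulated set is an injective continuous map that is affine, with positive Jacobian, on each triangle.

\begin{definition}
A deformation is \emph{embedded in $\Omega$} if, for some mesh, its interpolant is an embedding of the union of the faces contained in $\Omega$.
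\end{definition}

The mesh may depend on the deformation. Since every simple polygon can be triangulated by diagonals, holes are free to become nonconvex.

A piecewise affine map with positive Jacobian is open, and its degree counts the preimages of a generic point. Such a map of $\R^2$ is therefore injective if it differs from an invertible linear map by a bounded function. Likewise it is injective on a compact set if, on a neighborhood, it is uniformly close enough to a given homeomorphism. We use these facts without comment. We also use three published results.

\begin{itemize}
\item[(T)] \cite[Theorem 4.1]{Floater}. Let a piecewise affine map of a triangulated simple polygon send the boundary homeomorphically onto the boundary of a convex polygon $\Pi$. Suppose no interior edge joining two boundary vertices is sent into $\partial\Pi$. If the image of each interior vertex is a convex combination, with positive weights, of the images of its neighbors, then the map is injective.

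\item[(M)] \cite[Theorem 1.2]{LWZ}; see also \cite{CELP}. The geodesic triangulations of a flat torus with a given simplicial structure and homotopy class form a path-connected space.

\item[(A)] \cite{IKO,IO}, in the form given in \cite[Theorem 1.1]{DP}. Let $p\ge2$. A weak $W^{1,p}$ limit of homeomorphisms of $U$ that fix $\partial U$ pointwise is a strong $W^{1,p}$ limit of diffeomorphisms of $U$ that fix $\partial U$ pointwise.
\end{itemize}

In (A) the diffeomorphisms can be taken to be the identity \emph{near} $\partial U$. Indeed, replace such a diffeomorphism $f$ by $x+\zeta_\tau(f-x)$. Here $\zeta_\tau$ is a compactly supported cutoff, equal to $1$ where $\dist(x,\partial U)\ge\tau$, with $\dist(x,\partial U)|\nabla\zeta_\tau|\le\tau$. The new gradient is $(1-\zeta_\tau)I+\zeta_\tau\nabla f+O(\tau)$. Its determinant is positive for small $\tau$, because $\nabla f-I$ has rank at most one on $\partial U$.

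\subsection{Two lemmas for gluing embedded deformations}

A \emph{frame} consists of twelve unit vectors $\ell_i$ spaced $30^\circ$ apart, with a smooth partition of unity $\chi_i$ on the circle such that $\chi_i$ is supported within $25^\circ$ of $\ell_i$. All our frames are rotations of a fixed one. Given functions $\rho_1,\dots,\rho_{12}\ge0$ on the vertices of a triangulation, set
\[
h_x(n)=\sum_i\chi_i(n)\rho_i(x).
\]
We call $(\rho_i)$ \emph{nearly round} if $\max_i\rho_i\le(1+\kappa)\min_i\rho_i$ at every vertex. Here $\kappa<1/140$ is an absolute constant, fixed in Appendix~\ref{app:proj}. We call $(\rho_i)$ a \emph{barrier for $c$ at $x$} if for every unit vector $n$ there is a neighbor $x'$ of $x$ with
\begin{equation}\label{barrier}
n\cdot c(x')-h_{x'}(n)>n\cdot c(x)-h_x(n).
\end{equation}

\begin{lemma}\label{lem:proj}
Let $D$ be a triangulated simple polygon. Let $c$ map its vertices to $\R^2$, with boundary values that preserve orientation and satisfy the two boundary hypotheses of (T). In each of the following cases there is a map $v$, which is a limit of embeddings of $D$ equal to $c$ on $\partial D$, with the stated property.
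\begin{enumerate}[(a)]
\item With no further hypothesis: $(c(x)-v(x))\cdot(v(x')-v(x))\le0$ whenever $x$ and $x'$ are neighbors.
\item If $(\rho_i)$ is nearly round, and at each interior vertex it is positive and a barrier for $c$:
\[
|v-c|\le\max_i\rho_i\ \text{ at each vertex},\qquad
|\Delta v|\le C\big(|\Delta c|+\max_i|\Delta\rho_i|\big)\ \text{ on each edge},
\]
with an absolute constant $C$.
\end{enumerate}
\end{lemma}

The second lemma provides barriers that are very small on a chosen set. It makes no assumption on the shapes of the deformed triangles.

\begin{lemma}\label{lem:barrier}
Let $K\ge1$ and $0<r\le\delta\le1$. Put $\eta_K=(\kappa/(20K))^3$ and $M=\kappa\delta^K/(10K)$. Let $u$ be an embedding of a finite triangulated set, and let $G\subset\R^2$ be finite and nonempty. Suppose that for all $y_0\in G$ and $t\ge r$, the edges with an endpoint in $u^{-1}(B(y_0,t))$ satisfy
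\[
\sum|\Delta u|^3\le\eta_Kt^3 .
\]
Write $\sigma=r+\dist(\cdot,G)$. Then for some frame there is a positive, nearly round $(\rho_i)$ which is a barrier for $u$ at every interior vertex, with
\[
|\Delta\rho_i|\le|\Delta u|,\qquad \rho_i\le\min\{M,\sigma(u)^K\},\qquad \rho_i=M\ \text{ where }\sigma(u)\ge2\delta .
\]
\end{lemma}

\subsection{Statements of the theorems}

For $\det\lambda>0$ define
\begin{equation}\label{cell}
\W(\lambda)=\inf_{k\in\mathbb N}\ \inf_\psi\ \frac1{k^2}\sum_{a\in\{0,\dots,k-1\}^2}E(\lambda x+\psi,U+a),
\end{equation}
where $\psi$ is $k\Z^2$-periodic and $\lambda x+\psi$ is embedded in $\R^2$.

Let $\Omega$ be a bounded Lipschitz domain. Let $\mathcal H(\Omega)$ be the closure in $W^{1,p}(\Omega;\R^2)$ of the orientation-preserving $C^1$ diffeomorphisms defined near $\overline\Omega$. It contains every orientation-preserving homeomorphism of class $W^{1,p}(\Omega)$. To see this, approximate by diffeomorphisms of $\Omega$ \cite{IKO}, then precompose with the flow of a vector field pointing into $\Omega$.

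We call a family $u^\eps$ \emph{tame} if, for some $\alpha>0$, we have $|\Delta u^\eps|=O(\eps^\alpha)$ uniformly over the bonds of the faces in $\Omega$. This permits strains of order $\eps^{\alpha-1}$. If $p>2$, every family bounded in $W^{1,p}$ is tame, with $\alpha=1-2/p$.

\begin{theorem}\label{thm:general}
Assume \eqref{E1}--\eqref{E3}.
\begin{enumerate}[(a)]
\item Let $u^\eps$ be embedded in $\Omega$, with $u^\eps\wto u$ in $W^{1,p}(\Omega)$. If $p=2$, assume that $u^\eps$ is tame. Then $\det\nabla u\ge0$ a.e., and
\[
\liminf_{\eps\to0}E^\eps(u^\eps,\Omega)\ge\int_{\{\det\nabla u>0\}}\W(\nabla u)\,dx .
\]
\item If $u\in\mathcal H(\Omega)$ and $\det\nabla u>0$ a.e., there is a tame family $u^\eps\wto u$, embedded in $\Omega$, with $E^\eps(u^\eps,\Omega)\to\int_\Omega\W(\nabla u)\,dx$.
\end{enumerate}
\end{theorem}

For the examples that motivate us we can do better.

\begin{definition}\label{def:panel}
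A \emph{panel lattice} is a lattice satisfying \eqref{E1}--\eqref{E3} with $p=2$, whose energy has the form
\[
E(u,U)=\frac1N\sum_{i=1}^N\phi(\nabla u|_{T_i}).
\]
Here $T_1,\dots,T_N$ are triangular faces such that $\sum_i\nabla\psi|_{T_i}=0$ for every $\Z^2$-periodic $\psi$. The function $\phi\ge0$ satisfies $\phi(RF)=\phi(F)$ for $R\in SO(2)$, and $|\phi(F)-\phi(F')|\le C(1+|F|+|F'|)|F-F'|$.
\end{definition}

We call the translates of the $T_i$ \emph{panels}. Let $w$ be the convex envelope of the even function $b\mapsto\phi(e_1\otimes b)$ on $\R^2$.

\begin{theorem}\label{thm:panel}
For a panel lattice, $\W$ extends continuously to $\{\det\lambda\ge0\}$, with $\W(a\otimes b)=w(|a|b)$. Moreover:
\begin{enumerate}[(a)]
\item If $u^\eps$ is embedded in $\Omega$ and $u^\eps\wto u$ in $H^1(\Omega)$, then $\det\nabla u\ge0$ a.e.\ and
\[
\liminf_{\eps\to0} E^\eps(u^\eps,\Omega)\ge\int_\Omega\W(\nabla u)\,dx.
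\]
\item For every $u\in\mathcal H(\Omega)$ there are $u^\eps\wto u$, embedded in $\Omega$, with $E^\eps(u^\eps,\Omega)\to\int_\Omega\W(\nabla u)\,dx$.
\end{enumerate}
\end{theorem}

Now let $\varphi$ be an orientation-preserving $C^1$ diffeomorphism of $\R^2$. We say that $u^\eps$ has \emph{boundary values $\varphi$} if $u^\eps=\varphi$ at all nodes within $d_0\eps$ of $\R^2\setminus\Omega$. Here $d_0$ is a large constant depending on the lattice and the range of $E$. Let $\mathcal H_\varphi(\Omega)$ be the closure in $W^{1,p}(\Omega)$ of the $C^1$ diffeomorphisms of $\R^2$ that equal $\varphi$ outside a compact subset of $\Omega$.

\begin{theorem}\label{thm:dirichlet}
Let $\Omega$ be simply connected. Any family of embedded deformations with boundary values $\varphi$ and bounded energy is bounded in $W^{1,p}(\Omega)$, and its weak limits lie in $\mathcal H_\varphi(\Omega)$. If $u\in\mathcal H_\varphi(\Omega)$, the families in Theorems~\ref{thm:general}(b) and~\ref{thm:panel}(b) can be taken with boundary values $\varphi$.

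In particular, for a panel lattice the energies $E^\eps(\cdot,\Omega)$, restricted to embedded deformations with boundary values $\varphi$, $\Gamma$-converge in the weak topology of $H^1(\Omega)$ to
\[
E^\varphi_{\rm eff}(u)=\begin{cases}\int_\Omega\W(\nabla u)\,dx&\text{if }u\in\mathcal H_\varphi(\Omega),\\ +\infty&\text{otherwise.}\end{cases}
\]
Their infima converge to $\min E^\varphi_{\rm eff}$.
\end{theorem}

We also record the basic properties of the density.

\begin{lemma}\label{lem:W}
On $\{\det\lambda>0\}$ the function $\W$ is locally Lipschitz and convex along rank-one segments, and $0\le\W(\lambda)\le C(1+|\lambda|^p)$.
\end{lemma}

\section{The proofs of the theorems}\label{sec:proofs}

\subsection{The crucial case: affine limits}

Let $Q$ be an open unit square with sides parallel to the axes, and fix $\gamma\in(0,1]$. Given a deformation $u$ of the $\eps$-scaled lattice, call a node $x\in Q$ \emph{$\eta$-regular} if
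\[
\sum|\Delta u|^3\le\eta t^3\qquad\text{for all }t\ge\eps^\gamma .
\]
The sum is over the bonds of faces in $Q$ that have an endpoint in $u^{-1}(B(u(x),t))$.

\begin{proposition}\label{prop:affine}
Let $\eps_j\to0$. Let $u_j$ be deformations of the $\eps_j$-scaled lattice, embedded in $Q$, with $u_j\wto\lambda x$ in $W^{1,p}(Q)$ and $\det\lambda>0$. Let $N_j(\eta,L)$ be the set of points of $Q$ within $L\eps_j$ of a node that is not $\eta$-regular. Assume that
\begin{equation}\label{reg}
\int_{N_j(\eta,L)}(1+|\nabla u_j|^p)\,dx\to0\qquad\text{for all }\eta,L>0 .
\end{equation}
Then $\liminf_jE^{\eps_j}(u_j,Q)\ge\W(\lambda)$.
\end{proposition}

\begin{proof}
Replacing $u_j$ by $\lambda^{-1}u_j$ and $E(u,U)$ by $E(\lambda u,U)$, we may assume $\lambda=I$. We shall turn $u_j$ into a competitor for \eqref{cell}.

\head{Step 1: A fundamental domain.}
For a large integer $k_0$, choose a shortest noncontractible closed path of edges of $\mathcal M_0$ on the cylinder $\R^2/k_0\Z e_1$. It is simple, so it lifts to a simple path $\Gamma_1=(a_i)_{i\in\Z}$ with $a_{i+m}=a_i+k_0e_1$. No edge of $\mathcal M_0$ joins two nonconsecutive nodes of $\Gamma_1$, since such an edge would yield a shorter noncontractible closed path. Define $\Gamma_2$ in the same way using $e_2$.

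Let $k$ be a large multiple of $k_0$. Let $\Gamma$ be the part of $\Gamma_2$ from its last node on $\Gamma_1$ to its next node on $\Gamma_1+ke_2$. The paths $\Gamma_1$, $\Gamma+ke_1$, $\Gamma_1+ke_2$ and $\Gamma$ enclose a simple polygon $D_k$, whose translates by $k\Z^2$ tile the plane.

Put $\beta(a_i)=(ik_0/m)e_1$, and extend by the rule $\beta(x+ka)=\beta(x)+ka$ for $a\in\Z^2$. Let $\beta$ send the nodes of $\Gamma$ to equally spaced points between the images of its ends, and extend by the same rule. Then $|\beta(x)-x|\le C$ independently of $k$, and $\beta$ maps $\partial D_k$ onto the boundary of a parallelogram whose translates also tile the plane. Consequently every embedding of $D_k$ with boundary values $\beta$ extends to a competitor for $\W(I)$. Since $\Gamma_1$ and $\Gamma_2$ have no chords, $\beta$ meets the boundary hypotheses of (T) for every mesh that agrees with $\mathcal M_0$ on the faces touching $\partial D_k$.

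\head{Step 2: A barrier in the interior.}
Pass to a subsequence along which the $\liminf$ is a limit and $(1+|\nabla u_j|^p)\,dx$ converges weakly to a finite measure $\mu$. We drop the index $j$ and take it large. A planar homeomorphism satisfies the Courant--Lebesgue estimate
\begin{equation}\label{CL}
\big(\operatorname{osc}_{B(x,s)}u\big)^2\le\frac{C}{\log(s'/s)}\int_{B(x,s')}|\nabla u|^2\,dx\qquad(s<s').
\end{equation}
Hence $u$ converges to the identity locally uniformly.

Choose a concentric square $Q'\Subset Q$ with $\mu(\partial Q')=0$, and a small $\delta>0$. Set $K=2/\gamma$ and $r=\eps^\gamma$. Call a node \emph{good} if it is $\eta_K$-regular, lies in $Q'$, and is at distance at least $5\delta$ from $\partial Q'$. Good nodes exist by \eqref{reg}. Let $G$ be their image under $u$.

Apply Lemma~\ref{lem:barrier} on the faces in $Q$, using a mesh for which $u$ is an embedding. The resulting $\rho_i$ are at most $\eps^2$ at good nodes. They equal $M$ at nodes whose image is within $2\delta$ of $\partial Q'$. Note that $M\le\delta$ does not depend on $j$.

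\head{Step 3: Imposing the boundary values.}
Choose $k$ and a lattice translate $D$ of $\eps D_k$ so that $\partial D$ is within $O(\eps)$ of $\partial Q'$. Scale and translate $\beta$ accordingly, and put $\beta(x)=x$ at interior nodes. Triangulate $D$ using $\mathcal M_0$ on the faces touching $\partial D$, and the mesh of $u$ elsewhere.

Give each edge the length $l=\eps+|\Delta u|$, and let $d(x)$ be the resulting graph distance from $x$ to $\partial D$. Then $\max l\to0$, and $|\Delta\beta|\le C_0\eps$ with $C_0$ depending only on the lattice. With $A=C_0+3$, define
\[
\zeta=\min\{1,2Ad/M\},\qquad c=\zeta u+(1-\zeta)\beta,\qquad \tilde\rho_i=\min\{\rho_i,Ad\}.
\]
Since $\max|u-\beta|\to0$, we have
\[
|\Delta c|\le|\Delta u|+C_0\eps+\frac{2A}{M}\,l\max|u-\beta|<Al .
\]
The family $(\tilde\rho_i)$ is nearly round, and positive at interior vertices. Also $|\Delta\tilde\rho_i|\le Al$. Here we use that $\rho_i=M$ on the faces where the mesh was changed.

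We claim that $(\tilde\rho_i)$ is a barrier for $c$ at each interior vertex $x$.

Suppose first that $Ad(x)\le M$. Then $u(x)$ is within $\delta+o(1)$ of $\partial Q'$, so $\rho_i=M$ at $x$ and its neighbors. Along the first edge of a shortest path to $\partial D$, every $\tilde\rho_i$ drops by $Al>|\Delta c|$. This gives \eqref{barrier} for all $n$.

Suppose next that $Ad(x)>M$. Since $\max l\to0$, the node $x$ is not on a face touching $\partial D$, and $c=u$ at $x$ and its neighbors. Moreover $\tilde\rho_i(x)=\rho_i(x)$, while $\tilde\rho_i\le\rho_i$ everywhere. Thus \eqref{barrier} follows from Step 2.

Lemma~\ref{lem:proj}(b) now gives a map $v$, a limit of embeddings of $D$ with boundary values $\beta$, such that
\begin{equation}\label{vbounds}
|\Delta v|\le C(\eps+|\Delta u|)\ \text{ on all edges},\qquad |v-u|\le\eps^2\ \text{ at good nodes}.
\end{equation}
The constant does not depend on $\delta$.

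\head{Step 4: Comparing energies.}
Extend $v$ to the plane as in Step 1. By \eqref{cell} and the continuity of $E$, its energy in one period is at least $(k\eps)^2\W(I)$, and $(k\eps)^2\to|Q'|$.

Consider the cells whose energy involves only good nodes. By \eqref{E2}, \eqref{vbounds} and H\"older's inequality, they contribute at most $E^\eps(u,Q)+o(1)$. By \eqref{E1}, \eqref{vbounds} and \eqref{reg}, the other cells contribute at most $C\mu(S_\delta)+o(1)$, where $S_\delta$ is the closed $6\delta$-neighborhood of $\partial Q'$. Therefore
\[
|Q'|\,\W(I)\le\lim_jE^{\eps_j}(u_j,Q)+C\mu(S_\delta).
\]
Let $\delta\to0$, and then let $Q'$ increase to $Q$.
\end{proof}

\subsection{Smooth limits, and the basic properties of $\W$}

\begin{lemma}\label{lem:smooth}
Let $u$ be an orientation-preserving $C^1$ diffeomorphism defined near $\overline\Omega$, and let $\eta>0$. For small $\eps$ there are uniformly Lipschitz deformations $u^\eps$, embedded in $\Omega$, that converge uniformly to $u$ and satisfy
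\[
\limsup_{\eps\to0} E^\eps(u^\eps,\Omega)\le\int_\Omega\W(\nabla u)\,dx+\eta .
\]
They agree with $u$ at the nodes in a fixed neighborhood of $\partial\Omega$.
\end{lemma}

\begin{proof}
Taking $\psi=0$ in \eqref{cell} gives $\W(\lambda)\le C(1+|\lambda|^p)$. A competitor $\psi$ for $\lambda$ is also a competitor for nearby matrices, so $\W$ is upper semicontinuous.

Fix $\eta'>0$ and a Lebesgue point $x_0$ of $\W(\nabla u)$. Put $\lambda=\nabla u(x_0)$, and choose a competitor $\psi$ with average energy below $\W(\lambda)+\eta'$. Its mesh can be taken periodic. After replacing the period by a multiple, this mesh is a simplicial triangulation of the torus. By (M) there is a continuous path $\psi_t$ of periodic deformations, with $\psi_0=0$ and $\psi_1=\psi$ up to a constant, such that $\det(\lambda+\nabla\psi_t)>0$ on each triangle.

By compactness of the path, every sufficiently small closed square $S$ centered at $x_0$ has two properties. First, $\det(\nabla u(x)+\nabla\psi_t)>0$ on each triangle, for all $x\in S$ and all $t$. Second, for $x\in S$ the average energy of $y\mapsto\nabla u(x)y+\psi(y)$ is at most $|S|^{-1}\int_S\W(\nabla u)+2\eta'$.

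By Vitali's theorem, finitely many disjoint squares of this kind cover all of $\Omega$ but measure $\eta'$. In each, take a cutoff $\zeta$ supported in its interior, and set
\[
u^\eps(x)=u(x)+\eps\,\psi_{\zeta(x)}(x/\eps)
\]
at the nodes. Elsewhere put $u^\eps=u$. Use the mesh of $\psi$ near the support of $\zeta$. There the gradient is $\nabla u(x)+(\nabla\psi_{\zeta(x)})(x/\eps)+o(1)$, uniformly in $x$. So all Jacobians are positive, and $u^\eps$ is embedded for small $\eps$.

The sets $S\cap\{\zeta<1\}$ can be made as small as we please. Then \eqref{E1} and \eqref{E2} bound the limiting energy by $\int_\Omega\W(\nabla u)+C(u,\Omega)\eta'$.
\end{proof}

Suppose $f$ is an orientation-preserving $C^1$ diffeomorphism of $\R^2$ with $f-\lambda x$ periodic. Apply the lemma in the interior of $U$ with $\eps=1/k$, and extend periodically. This yields competitors for \eqref{cell}, so
\begin{equation}\label{qc}
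\W(\lambda)\le\int_U\W(\nabla f)\,dx .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:W}]
The growth bound was shown above. Apply \eqref{qc} to $f=\lambda x+a\,g(b\cdot x)$, where $b\in\Z^2$ and $g$ is a smoothed periodic sawtooth. This proves convexity along segments in $\{\det>0\}$ with direction $a\otimes b$. In particular $\W$ is locally bounded and locally separately convex, hence locally Lipschitz. Convexity in the remaining rank-one directions follows by continuity.
\end{proof}

\subsection{The proof of Theorem \ref{thm:general}}

\emph{Part (a).} The injective interpolants of $u^\eps$ also converge weakly to $u$ on compact subsets of $\Omega$. Their Jacobians converge in distributions, so $\det\nabla u\ge0$. This does not use tameness.

We use the blow-up argument of \cite{FM,BMS}, as it is applied to lattices in \cite[Section 3.3]{LK}. Pass to a subsequence realizing the $\liminf$. Regard the cell energies as point masses, and assume that these measures converge weakly to $\mu$. Assume also that $|\nabla u^\eps|^p\,dx$ converges weakly to $\mu'$.

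At almost every $x_0$, both limits have finite density and $u$ is differentiable in the $L^p$ sense. Fix such a point with $\lambda=\nabla u(x_0)$ of positive determinant, and let $x_\eps\in\eps\Z^2$ be nearest to $x_0$. Let $Q$ be centered at $0$. If $s=s(\eps)\to0$ slowly enough, the maps
\[
\hat u^\eps(y)=s^{-1}\big(u^\eps(x_\eps+sy)-u(x_0)\big)
\]
converge weakly to $\lambda y$ in $W^{1,p}(Q)$, and $\limsup E^{\eps/s}(\hat u^\eps,Q)\le\frac{d\mu}{dx}(x_0)$.

The family $u^\eps$ is tame with some exponent $\alpha\le1$, and we may also require $s\ge\eps^{\alpha/2}$. Then the bonds of $\hat u^\eps$ have length $O((\eps/s)^{\alpha/2})$. The sum of their squares is bounded, so $\sum|\Delta\hat u^\eps|^3=O((\eps/s)^{\alpha/2})$. Take $\gamma=\alpha/7$. For each $\eta$, all nodes are then $\eta$-regular once $\eps$ is small. Proposition~\ref{prop:affine} gives $\frac{d\mu}{dx}(x_0)\ge\W(\lambda)$, and integration proves (a).

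\emph{Part (b).} Take diffeomorphisms $u_m\to u$ in $W^{1,p}(\Omega)$. Lemma~\ref{lem:W} and dominated convergence give $\int\W(\nabla u_m)\to\int\W(\nabla u)$. Let $u_m^\eps$ be given by Lemma~\ref{lem:smooth} with $\eta=1/m$.

The quantity $\limsup_\eps\|u_m^\eps\|_{W^{1,p}(\Omega)}$ is bounded independently of $m$. In the interior this follows from \eqref{E3}, and near $\partial\Omega$ the map $u_m^\eps$ interpolates $u_m$. Let $m(\eps)\to\infty$ slowly. The resulting family is tame and converges weakly to $u$, and the $\limsup$ of its energies is at most $\int_\Omega\W(\nabla u)$. Part (a) gives the opposite inequality. \qed

\subsection{The proof of Theorem \ref{thm:panel}}

The new issue is that parts of the lattice may be crushed flat at intermediate scales. We handle these parts with the convex function
\[
V(F)=\max_{|e|=1}w(F^Te).
\]
Since $w$ is even and convex, $w(tb)$ is nondecreasing in $|t|$. Hence $V(a\otimes b)=w(|a|b)$, and $V\le\phi$ on singular matrices. We define $\W=V$ on $\{\det\le0\}$. The values for $\det<0$ are only a technical convenience.

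\begin{lemma}\label{lem:cont}
With this definition, $\W$ is continuous on $\R^{2\times2}$.
\end{lemma}

\begin{proof}
We must examine limits from $\{\det>0\}$ at singular matrices. Comparing $F$ with the nearest singular matrix gives
\[
\phi(F)\ge V(F)-C\big(|\det F|^{1/2}+|\det F|\big).
\]
For a competitor in \eqref{cell}, the mean of the panel gradients is $\lambda$. (Apply Definition~\ref{def:panel} to the average of the translates of $\psi$.) The deformed panels do not overlap, so the mean of their Jacobians is at most $C\det\lambda$. By Jensen's inequality,
\[
\W(\lambda)\ge V(\lambda)-C\big((\det\lambda)^{1/2}+\det\lambda\big).
\]

For the opposite bound, let $w^+(b)$ be the $\limsup$ of $\W(\lambda)$ as $\lambda\to e_1\otimes b$ with $\det\lambda>0$. Since $\W$ is frame indifferent, it suffices to show $w^+\le w$. Now $w^+$ is upper semicontinuous and $w^+(b)\le\phi(e_1\otimes b)$. So we need only show that $w^+$ is convex. This follows once we know, for each $b$ and all sufficiently small $b'\neq0$, that
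\begin{equation}\label{mid}
2w^+(b)\le w^+(b+b')+w^+(b-b').
\end{equation}

Choose $\lambda_j\to e_1\otimes b$ realizing $w^+(b)$. If $b\ne0$, we multiply by rotations tending to $I$ so that the rows of $\lambda_j$ are $b_j$ and $\delta_jb_j^\perp$, with $\delta_j>0$. Then $\det(\lambda_j\pm e_1\otimes b')=\delta_j(b_j\pm b')\cdot b_j>0$ for $|b'|<|b|$ and large $j$. Rank-one convexity gives \eqref{mid}.

If $b=0$, let $a_j$ be a unit vector parallel to $\lambda_jb'^\perp$. Then $\det(\lambda_j\pm a_j\otimes b')=\det\lambda_j$. Rank-one convexity and frame indifference again give \eqref{mid}.
\end{proof}

We recall the needed facts about Young measures from \cite{KP}. Suppose $g_j\wto u$ in $H^1$ and $\nabla g_j$ generates $(\nu_x)$. Then for almost every $x$, $\nu_x$ is a \emph{homogeneous gradient Young measure} with mean $\lambda=\nabla u(x)$. This means that it is generated on $U$ by the gradients of smooth maps that equal $\lambda y$ on $\partial U$ and have equi-integrable squared gradients.

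\begin{lemma}\label{lem:jensen}
If $\nu$ is a homogeneous gradient Young measure with mean $\lambda$, supported in $\{\det\ge0\}$, then $\int\W\,d\nu\ge\W(\lambda)$.
\end{lemma}

\begin{proof}
We have $\int\det\,d\nu=\det\lambda$. If this is zero, $\nu$ lives on singular matrices, and the claim is Jensen's inequality for $V$. So let $\det\lambda>0$, and let $g$ be one of the generating maps.

Apply Lemma~\ref{lem:proj}(a) with $c=g$ on a square grid in $U$ of spacing $1/k$, cut by diagonals. Call the result $v_k$, and put $z_k=g-v_k$. On each edge,
\[
z_k(x)\cdot\Delta v_k\le0\le z_k(x')\cdot\Delta v_k .
\]
It follows that $|\Delta v_k|^2\le\Delta v_k\cdot\Delta g$, and then that $z_k(x)\cdot\Delta v_k=O(k^{-2})$. Thus the $v_k$ are uniformly Lipschitz. A subsequential limit $v$, with $z=g-v$, satisfies
\begin{equation}\label{limitv}
z\cdot\partial_iv=0,\qquad|\partial_iv|^2\le\partial_iv\cdot\partial_ig\qquad\text{a.e.},\quad i=1,2 .
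\end{equation}
By (A) applied to $\lambda^{-1}v$, together with \eqref{qc} and Lemma~\ref{lem:cont}, we have $\W(\lambda)\le\int_U\W(\nabla v)$.

Let $O=\{z\ne0\}$. Outside $O$ we have $\nabla v=\nabla g$ a.e. In $O$, \eqref{limitv} gives $\nabla v=e\otimes b$ with $|e|=1$. Taking the curl of the first identity in \eqref{limitv} gives $\partial_1z\cdot\partial_2v=\partial_2z\cdot\partial_1v$ a.e. Where $b\neq0$, this says that $(\nabla g)^Te=tb$ for a scalar $t$. The inequality in \eqref{limitv} forces $t\ge1$. Since also $w(0)=\min w$, we conclude that
\[
\W(\nabla v)=w(b)\le V(\nabla g)\quad\text{a.e.\ in }O .
\]
Therefore
\begin{equation}\label{almost}
\W(\lambda)\le\int_U\W(\nabla g)\,dx+\int_O|V-\W|(\nabla g)\,dx .
\end{equation}

The Jacobians of $v$ and $g$ have the same integral over $U$, so $\int_O\det\nabla g=0$. Hence $\int_O|\det\nabla g|\le2\int_U(\det\nabla g)^-$, which tends to zero along the generating sequence. The function $|V-\W|$ is continuous, has quadratic growth, and vanishes on singular matrices. By equi-integrability the last term of \eqref{almost} tends to zero, while the preceding one tends to $\int\W\,d\nu$.
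\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:panel}]
Given Lemma~\ref{lem:cont} and part (a), part (b) is proved as in Theorem~\ref{thm:general}. For (a), pass to a subsequence realizing the $\liminf$, and fix a Lipschitz domain $\Omega'\Subset\Omega$.

\head{Step 1: The view from a random cell.}
Choose $a$ uniformly from $\Z^2\cap\eps^{-1}\Omega'$, and consider $y\mapsto\eps^{-1}u^\eps(\eps(a+y))$. This is a random deformation of the unscaled lattice. We take it modulo constants, with the topology of convergence on each bond. Every bond has bounded second moment, so along a subsequence the laws converge to that of a random deformation $v$.

The law of $v$ is $\Z^2$-invariant, and $\mathbb E\int_U|\nabla v|^2<\infty$. Almost surely, on every bounded square, $v$ is a limit of embedded deformations, because this is a closed condition. Since $E$ is continuous and nonnegative,
\begin{equation}\label{fatou}
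\lim_\eps E^\eps(u^\eps,\Omega)\ge|\Omega'|\,\mathbb E\,E(v,U).
\end{equation}

Let $\mathbb E'$ denote conditional expectation given the translation-invariant events. Put $\Lambda=\mathbb E'\int_U\nabla v$, $\bar E=\mathbb E'E(v,U)$ and $v_k(x)=k^{-1}(v(kx)-v(0))$. The ergodic theorem for $\Z^2$ \cite{Krengel} shows that almost surely
\[
v_k\wto\Lambda x\ \text{ in }H^1_{\rm loc},\qquad E^{1/k}(v_k,Q)\to\bar E .
\]
The first convergence is locally uniform, by \eqref{CL}. The ergodic theorem and weak continuity of the Jacobian also give $\det\Lambda=\mathbb E'\int_U\det\nabla v$. The right side is the conditional mean of the total signed area of the deformed faces in one period. Each of these areas is nonnegative, so $\det\Lambda\ge0$.

\head{Step 2: Almost surely $\bar E\ge\W(\Lambda)$.}
On the event $\det\Lambda=0$, every deformed panel has zero area, so $\phi(\nabla v|_{T_i})\ge V(\nabla v|_{T_i})$. The deformation $\mathbb E'v$ is $\Lambda x$ plus a periodic function. Definition~\ref{def:panel} and Jensen's inequality therefore give $\bar E\ge V(\Lambda)=\W(\Lambda)$.

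Now consider the event $\det\Lambda>0$. For a node $x$ let
\[
\Theta_R(x)=\sup_{t\ge R}\ t^{-3}\sum|\Delta v|^3,
\]
where the sum is over bonds with an endpoint in $v^{-1}(B(v(x),t))$. We know that $v(y)=\Lambda y+o(|y|)$. So for large $t$ these bonds lie in $B(x,Ct)$ and have deformed length $o(t)$, while the sum of their squared lengths is $O(t^2)$. Thus $\Theta_R(x)\to0$ as $R\to\infty$.

Choose deformations $\tilde v_k$, embedded in $Q$, that approximate $v_k$ closely enough to have the same weak limit and the same limiting energy. Take $\gamma=1/2$, and fix $\eta$, $L$ and $R$. If the approximation is close enough and $k$ is large, every node $x/k$ that is not $\eta$-regular for $\tilde v_k$ has $\Theta_R(x)>\eta/9$. By the ergodic theorem, the $\limsup$ of the integral in \eqref{reg} is then at most
\[
\mathbb E'\Big[\mathbf 1\{\Theta_R>\eta/9\text{ at some node within $L$ of }U\}\int_U(1+|\nabla v|^2)\Big].
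\]
On our event this tends to zero as $R\to\infty$. So Proposition~\ref{prop:affine} applies to $\tilde v_k$, and $\bar E\ge\W(\Lambda)$.

\head{Step 3: Returning to the macroscopic scale.}
Let $g^\eps_k(x)$ be the mean of $u^\eps$ over $x+k\eps U$. For $x$ uniform in $\Omega'$, the law of $\nabla g_k^\eps(x)$ converges to the law of $\Lambda$ when we let first $\eps\to0$ and then $k\to\infty$. We may therefore choose $k(\eps)\to\infty$, with $k(\eps)\eps\to0$, along which this convergence still holds.

The maps $g^\eps_{k(\eps)}$ converge weakly to $u$ in $H^1(\Omega')$. Along a subsequence their gradients generate a Young measure $(\nu_x)$, whose average over $\Omega'$ is the law of $\Lambda$. In particular $\nu_x$ is supported in $\{\det\ge0\}$ for almost every $x$. By \eqref{fatou}, Step 2 and Lemma~\ref{lem:jensen},
\[
\lim_\eps E^\eps(u^\eps,\Omega)\ge|\Omega'|\,\mathbb E\,\W(\Lambda)=\int_{\Omega'}\!\int\W\,d\nu_x\,dx\ge\int_{\Omega'}\W(\nabla u)\,dx .
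\]
Finally let $\Omega'$ increase to $\Omega$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:dirichlet}}

The $W^{1,p}$ bound follows from \eqref{E3}, the boundary condition and Poincar\'e's inequality. Suppose $u^\eps\wto u$. Interpolate both $u^\eps$ and $\varphi$ on a mesh for which $u^\eps$ is an embedding, and call the second interpolant $\varphi^\eps$. It is uniformly bi-Lipschitz near $\overline\Omega$. So $f^\eps=(\varphi^\eps)^{-1}\circ u^\eps$ is a homeomorphism of $\Omega$, equal to the identity near $\partial\Omega$, and $f^\eps\wto f=\varphi^{-1}\circ u$. Extend these maps by the identity.

Let $S_t$ be the flow of a smooth compactly supported vector field pointing into $\Omega$ along $\partial\Omega$. Then $S_t\circ f\circ S_t^{-1}\to f$ in $W^{1,p}$ as $t\downarrow0$. For fixed $t$, the maps $S_t\circ f^\eps\circ S_t^{-1}$ are the identity outside the compact set $S_t(\overline\Omega)\subset\Omega$. Since $\Omega$ is diffeomorphic to $\R^2$, this set lies inside a diffeomorphic image of $U$ in $\Omega$. Applying (A) there and composing with $\varphi$, we get $u\in\mathcal H_\varphi(\Omega)$.

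For $u\in\mathcal H_\varphi(\Omega)$, the diffeomorphisms $u_m$ used to build the recovery sequence can be taken equal to $\varphi$ near $\partial\Omega$. Lemma~\ref{lem:smooth} does not change them there, so the recovery sequence has boundary values $\varphi$. The assertions about panel lattices now follow from Theorem~\ref{thm:panel}. \qed

\section{Applications to planar lattices of springs}\label{sec:examples}

\subsection{Four panel lattices}

We return to the physical reference coordinates and choose the panels as follows.
\begin{itemize}
\item \emph{Kagome.} The panels are the triangles. The hexagons are holes.
\item \emph{Rotating Squares.} The panels are the halves of the solid squares, cut along their parallel diagonal springs. The other squares are holes.
\item \emph{Square lattice.} The panels are the halves of all the squares, cut along parallel diagonals that carry no spring.
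\item \emph{Triangular lattice.} Every triangle is a panel.
\end{itemize}
In the first three cases these are the triangles on which \cite{LK} penalizes change of orientation.

In each case every panel is a translate of $T$ or $-T$ for a single triangle $T$. Share the energy of each spring equally among the panels that contain it. The energy then has the form in Definition~\ref{def:panel}, with
\[
\phi(F)=\sum_sk_s\big(|Fs|-|s|\big)^2,
\]
where $s$ runs over the sides of $T$ and $k_s\ge0$. Condition \eqref{E3} holds because the springs form a connected periodic graph.

For two independent sides $s$ of $T$, the panel sides parallel to $s$ fill out entire straight lines, with constant multiplicity. For periodic $\psi$ the sum $\sum_i(\nabla\psi|_{T_i})s$ therefore telescopes to zero. Thus all four are panel lattices, and Theorems~\ref{thm:panel} and~\ref{thm:dirichlet} apply to them.

\subsection{Soft modes}

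\begin{corollary}
Let $\vartheta=1/4$ for the Kagome metamaterial and $\vartheta=1/2$ for the Rotating Squares metamaterial. For $\det\lambda\ge0$, we have $\W(\lambda)=0$ if and only if $\lambda=cR$ with $R\in SO(2)$ and $\sqrt\vartheta\le c\le1$.
\end{corollary}

\begin{proof}
All three sides of a panel are springs, so $\det F\ge1-C\phi(F)^{1/2}$ whenever $\det F>0$. The panels fill the fraction $\vartheta$ of the plane, and their images do not overlap. Hence $\det\lambda\ge\vartheta(1-C\W(\lambda)^{1/2})$, and by continuity this holds also when $\det\lambda=0$. So $\W(\lambda)=0$ implies $\det\lambda\ge\vartheta$.

The competitors in \eqref{cell} incur no orientation penalty, so the penalized effective energy of \cite{LK} then vanishes at $\lambda$ as well. Li and Kohn \cite{LK2} proved that, for a sufficiently strong penalty, this happens only if $\lambda=cR$ with $0\le c\le1$.

Conversely, rotating adjacent solid pieces by $\pm\theta$ gives a periodic deformation with zero energy and $\lambda=(\cos\theta)I$. It is embedded until the holes close, that is, for $0\le\theta<60^\circ$ and $0\le\theta<45^\circ$ respectively. Continuity and frame indifference of $\W$ finish the proof.
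\end{proof}

Thus the effective energy vanishes precisely when $u_1+iu_2$ is holomorphic and the modulus of its derivative lies in $[\sqrt\vartheta,1]$.

\section{Conclusions and open questions}\label{sec:end}

Forbidding interpenetration does not destroy the local hyperelastic description of the lattices considered here. The constraint enters in two ways: it restricts the competitors in the cell formula, and it confines the macroscopic deformation to the closure of the diffeomorphisms.

One would like the conclusions of Theorem~\ref{thm:panel} for every energy satisfying \eqref{E1}--\eqref{E3}. We have not proved this. For general energies we do not identify the limit where $\det\nabla u=0$, and for $p=2$ we need tameness. The obstacle is the energy of microstructures in which every face has zero area. Panel lattices are tractable because this energy can be computed by convexity. Also, without a boundary condition we have not shown that every weak limit of embedded deformations lies in $\mathcal H(\Omega)$.

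Two further extensions seem to need new ideas. One is to energies that blow up as a triangle degenerates, since Lemma~\ref{lem:proj} may flatten triangles. The other is to three dimensions. Diffeomorphic approximation of Sobolev homeomorphisms has recently been announced there \cite{OAI}, but (T) and Appendix~\ref{app:barrier} are specific to the plane.

\appendix
\section{Proof of Lemma \ref{lem:proj}}\label{app:proj}

For an interior vertex $x$, let $C_x(v)$ be the convex hull of the values of $v$ at the neighbors of $x$. Let $\bar v_x$ be their mean, and set
\[
C_x^\tau(v)=(1-\tau)C_x(v)+\tau\bar v_x .
\]
This set depends continuously on $(\tau,v)$. If $\tau>0$, $v=c$ on $\partial D$, and $v(x)\in C^\tau_x(v)$ for all interior $x$, then $v$ is an embedding by (T).

\head{Part (a).}
Let $X$ be the set of maps from the vertices to the convex polygon $\Pi$ that equal $c$ on $\partial D$. Given $v\in X$, move each interior vertex $x$ to the point of $C_x^\tau(v)$ nearest to $c(x)$. This is a continuous self-map of $X$, so it has a fixed point by Brouwer's theorem. Let $v$ be a limit of such fixed points as $\tau\to0$. Then $v(x)$ is the point of $C_x(v)$ nearest to $c(x)$, which gives the inequality at interior vertices. At boundary vertices it is trivial.

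\head{Part (b).}
Extend $h_x$ to be positively homogeneous of degree one. Put $Z_x(\xi)=|\xi|\nabla h_x(\xi)$, with $Z_x(0)=0$. This map depends linearly on the numbers $\rho_i(x)$, and it equals $\rho\xi$ when they all equal $\rho$. We fix $\kappa$ so small that near roundness has two consequences at each interior vertex:
\begin{itemize}
\item $h_x$ is the support function of a smooth, strictly convex body $B_x$ with $0$ in its interior;
\item the map $\xi\mapsto Z_x(\xi)-\rho_1(x)\xi$ has Lipschitz constant at most $\rho_1(x)/2$.
\end{itemize}

Let $X$ be the compact convex set of maps with $v=c$ on $\partial D$ and $v(x)\in c(x)-B_x$ at interior vertices. Take $v\in X$, an interior vertex $x$ and a unit vector $n$. The neighbor $x'$ given by \eqref{barrier} satisfies
\[
n\cdot v(x')\ge n\cdot c(x')-h_{x'}(n)>\min\{n\cdot y:\ y\in c(x)-B_x\}.
\]
So no line separates $C_x(v)$ from the interior of $c(x)-B_x$, and these two sets meet. By compactness of $X$, the same holds for $C_x^\tau(v)$ when $\tau$ is small.

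Move each interior vertex $x$ to the unique $y\in C_x^\tau(v)$ that minimizes the gauge of $B_x$ at $c(x)-y$. This is a continuous self-map of $X$. Let $v\in X$ be a limit of its fixed points as $\tau\to0$. Then $|v-c|\le\max_i\rho_i$, and $v(x)$ is the corresponding minimizer over $C_x(v)$.

Let $t\in[0,1]$ be the minimal value. If $t>0$, a line separates $C_x(v)$ from $c(x)-tB_x$ at $v(x)$. Its unit normal $n$ satisfies $c(x)-v(x)=t\nabla h_x(n)$ and $n\cdot(y-v(x))\le0$ for $y\in C_x(v)$. Put $\xi(x)=tn$. If $t=0$ or $x\in\partial D$, put $\xi(x)=0$. At every vertex we then have
\[
v(x)=c(x)-Z_x(\xi(x)),\qquad|\xi(x)|\le1,\qquad\xi(x)\cdot(v(x')-v(x))\le0
\]
for all neighbors $x'$. Adding the last inequality at the two ends of an edge gives $\Delta\xi\cdot\Delta v\ge0$.

If both ends are on $\partial D$ there is nothing to prove, so suppose $x$ is interior. Write $\Delta v=a-b$, where
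\[
a=\Delta c-(Z_{x'}-Z_x)(\xi(x')),\qquad b=Z_x(\xi(x'))-Z_x(\xi(x)).
\]
Then $\frac12\rho_1(x)|\Delta\xi|^2\le b\cdot\Delta\xi\le a\cdot\Delta\xi$. Hence $|b|\le\frac32\rho_1(x)|\Delta\xi|\le3|a|$, and
\[
|\Delta v|\le4|a|\le C\big(|\Delta c|+\max_i|\Delta\rho_i|\big).
\]
This proves the lemma. \qed

\section{Proof of Lemma \ref{lem:barrier}}\label{app:barrier}

\subsection{Replacing arcs of a parabola by chords}

\begin{lemma}\label{lem:chord}
Let $\mathcal S$ be a finite family of nonvertical segments in the strip $\{|y_1|\le a\}$, which meet only at common endpoints. There is a function $m$ on their endpoints such that:
\begin{enumerate}[(i)]
\item $0\le m(y)-y_1^2\le\big(a\sum_{e\in\mathcal S}|e|^3\big)^{1/2}$;
\item $|m(y)-m(y')|\le2a|y-y'|$ if $[y,y']\in\mathcal S$;
\item if an endpoint $y$ lies vertically below an interior point $\theta y'+(1-\theta)y''$ of a segment $[y',y'']\in\mathcal S$, then $m(y)\ge\theta m(y')+(1-\theta)m(y'')$.
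\end{enumerate}
\end{lemma}

\begin{proof}
Finitely many disjoint convex sets in the plane can be listed so that, whenever a vertical line meets two of them, the higher one comes first \cite{GY}. List the open segments in this way, and let $I_k$ be the projection of the $k$th segment to the horizontal axis. Put $F_0(t)=t^2$ on $[-a,a]$. Obtain $F_k$ from $F_{k-1}$ by replacing its graph over $I_k$ by the chord. The functions $F_k$ are convex, $2a$-Lipschitz, and nondecreasing in $k$.

If $y$ is an endpoint of the $k$th segment, put $m(y)=F_k(y_1)$. This does not depend on the choice of $k$. Indeed, step $j$ changes the value at $y_1$ only if $y_1$ is interior to $I_j$. In that case the $j$th segment passes strictly above or strictly below $y$. It is therefore listed before all the segments ending at $y$, or after all of them.

Property (ii) is now clear. In (iii), the index $j$ of $[y',y'']$ precedes those of the segments ending at $y$. So $m(y)\ge F_j(y_1)=\theta m(y')+(1-\theta)m(y'')$.

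For (i), let $g_k=F_k-F_0\ge0$. On $I_k=[t_-,t_+]$, the function $g_k$ is the affine interpolant of $g_{k-1}$ plus $(t-t_-)(t_+-t)$. The derivatives of these two terms are orthogonal in $L^2(I_k)$, so
\[
\int|g_k'|^2\le\int|g_{k-1}'|^2+\tfrac13|I_k|^3 .
\]
Since $g_k(\pm a)=0$, we get $\max g_k\le\frac12\int|g_k'|\le(a\sum|e|^3)^{1/2}$.
\end{proof}

\subsection{Construction of the barrier}

Let $\omega_i^\pm$ be $\ell_i$ rotated by $\pm45^\circ$. Choose the frame so that no deformed edge is parallel to any $\omega_i^\pm$. Put
\[
s(y)=\frac{\sigma(y)}{10K},\qquad\varrho(y)=\frac{\kappa\,\sigma(y)^K}{10K},\qquad Y=\{\sigma\le\delta\}=\{\varrho\le M\}.
\]
On $Y$ we have $\varrho\le\kappa s$.

\head{Step 1: Local paraboloids.}
Let $y\in Y$ and $s=s(y)$. The ball $B(y,4s)$ lies in $B(y_0,2\sigma(y))$ for some $y_0\in G$. So the deformed edges with an endpoint in $B(y,4s)$ satisfy $\sum|e|^3\le\kappa^3s^3$. In particular each has length at most $\kappa s$.

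Apply Lemma~\ref{lem:chord} to these edges twice, with origin $y$ and $a=5s$. Take the upward direction to be first $\omega_i^+$ and then $\omega_i^-$. Since these directions are orthogonal, the sum $q=q_{i,y}$ of the two resulting functions satisfies
\begin{equation}\label{q1}
0\le q(x)-|u(x)-y|^2\le\kappa s^2,\qquad|\Delta q|\le20s\,|\Delta u| .
\end{equation}

Call an interior vertex $x$ \emph{$n$-flat} if no deformed edge leaves $u(x)$ within $80^\circ$ of the unit vector $n$. Then all directions within $80^\circ$ of $n$ point into one triangle at $u(x)$. The ray in such a direction $\omega$ meets the opposite side at a point $u(x)+t_\omega\omega$, with $t_\omega>0$. The outer normal of that side makes an acute angle with all these directions, so it is within $10^\circ$ of $n$. For $\omega$ within $70^\circ$ of $n$ it follows that $t_\omega\le t_n/\cos80^\circ\le6t_n$, and so $|t_\omega\omega-t_nn|\le7t_n$.

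For a function $f$ on the vertices, let $Pf$ be its affine interpolant along the opposite side, evaluated at $u(x)+t_nn$. Thus $Pf$ is an average of $f$ over two neighbors of $x$. If $\chi_i(n)>0$, both $\omega_i^\pm$ are within $70^\circ$ of $n$. When $u(x)\in B(y,3s)$, parts (ii) and (iii) of Lemma~\ref{lem:chord} then give
\begin{equation}\label{q2}
Pq\le q(x)+140\,s\,t_n .
\end{equation}

\head{Step 2: Taking the infimum.}
Define
\[
\rho_i(x)=\min\Big\{M,\ \inf_y\varrho(y)\Big(1+\frac{q_{i,y}(x)}{s(y)^2}\Big)\Big\},
\]
where $y$ ranges over the points of $Y$ with $|u(x)-y|\le3s(y)$. Let $\rho_0>0$ be defined in the same way with $|u(x)-y|^2$ in place of $q_{i,y}(x)$. By \eqref{q1}, $\rho_0\le\rho_i\le(1+\kappa)\rho_0$, so $(\rho_i)$ is positive and nearly round.

If $\sigma(u(x))\ge2\delta$, no $y$ is admissible and $\rho_i(x)=M$. In every case
\[
\rho_i(x)\le(1+\kappa)\varrho(u(x))\le\sigma(u(x))^K .
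\]
Indeed, if $u(x)\in Y$ we take $y=u(x)$, and otherwise $\varrho(u(x))>M$.

Every admissible $y$ has $\varrho(u(x))\le(1+\frac3{10K})^K\varrho(y)\le2\varrho(y)$. If $|u(x)-y|\ge2s(y)$, the value it contributes is at least $5\varrho(y)\ge\frac52\varrho(u(x))$. So only points with $|u(x)-y|<2s(y)$ matter in the definition of $\rho_i(x)$. Such points are also admissible at every neighbor of $x$.

Using them as competitors there, we deduce from \eqref{q1}, \eqref{q2} and $\varrho\le\kappa s$ that
\[
|\Delta\rho_i|\le20\kappa|\Delta u|,\qquad P\rho_i\le\rho_i(x)+140\kappa\,t_n .
\]
The second inequality holds when $x$ is $n$-flat and $\chi_i(n)>0$. (If $\rho_i(x)=M$, the required upper bounds at the neighbors are trivial.)

\head{Step 3: The barrier inequality.}
If $x$ is not $n$-flat, some edge has $n\cdot\Delta u\ge\cos80^\circ\,|\Delta u|>20\kappa|\Delta u|$. This edge satisfies \eqref{barrier}.

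If $x$ is $n$-flat, let $f(x')=n\cdot u(x')-h_{x'}(n)$. Then $Pf-f(x)\ge(1-140\kappa)t_n>0$. So one of the two neighbors used by $P$ satisfies \eqref{barrier}. \qed

\end{document}
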